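\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\Modf}{\text{-}\mathrm{Mod}^{\mathrm f}}
\newcommand{\git}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
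\newcommand{\sH}{\mathsf H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}

\title[A Cherednik Decomposition]{A Cherednik Decomposition for equivariant $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a visible polar representation of a reductive group, such as a symmetric space, a Vinberg $\theta$-representation or the mirabolic space. We show that the category of all equivariant $D$-modules on $V$, with any twist, is glued from finitely many layers indexed by cuspidal data. Each layer is the category of modules for a twisted rational Cherednik algebra of a relative Weyl group, modulo the non-faithful modules. This classifies the simple equivariant $D$-modules, holonomic or not, in terms of Cherednik algebras. If the objects supported on the nullcone are semisimple, then the whole category is a direct sum of Cherednik module categories. For mirabolic $D$-modules we determine all the layers at every value of the twist.
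\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $G$ be a complex reductive group, possibly disconnected, with Lie algebra $\fg$. Fix a finite dimensional representation $V$ and a character $\chi\in(\fg^*)^G$. We write $\bM(V/G)$ for the abelian category of all $\chi$-twisted $G$-equivariant $D$-modules on $V$. Our aim is to describe this category algebraically.

For the adjoint representation of a connected group (and $\chi=0$), Gunningham \cite{Gu1} proved that
\begin{equation}\label{eq:adjoint}
\bM(\fg/G)\simeq\bigoplus_{(L,\cE)}\bigl(\fD(\mathfrak z(\fl))\rtimes W_{G,L}\bigr)\Mod,
\end{equation}
where the sum is over Lusztig's cuspidal data \cite{Lu}. In \cite{Gu2} he lifted the decomposition to the derived category. The algebras in \eqref{eq:adjoint} are rational Cherednik algebras with parameter zero, and \cite[\S1.6]{Gu2} raises the problem of realizing non-zero parameters geometrically. The model is the mirabolic representation $\fgl_n\oplus\C^n$. As noted there, this model is confined to type $A$, and only the part of its category detected by Hamiltonian reduction had been matched with a Cherednik algebra. We show that, for a class of representations containing both examples, \emph{every} part of the category is governed by a Cherednik algebra.

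A representation is \emph{visible} if each fibre of $V\to V\git G$ has finitely many orbits. It is \emph{polar} if it has a Cartan subspace $\fc$ in the sense of Dadok and Kac \cite{DK}. Symmetric spaces, Vinberg's $\theta$-representations and the mirabolic representation have both properties. \emph{We assume throughout that $V$ is visible and polar.}

A \emph{flat} is a subspace $\fa=\fc^{L}$, where $L=L_\fa$ is the stabilizer of a point of $\fc$. The slice representation of $L$ at that point has the form $\fa\oplus V_\fa$. An object of $\bM(V_\fa/L)$ is \emph{bi-orbital} if both it and its Fourier transform are supported on the nullcone. A \emph{cuspidal datum} is a pair $\kappa=(\fa,\cF)$, where $\fa$ is a flat and $\cF\in\bM(V_\fa/L)$ is simple and bi-orbital. Its \emph{relative Weyl group} $W_\kappa\subseteq GL(\fa)$ is the stabilizer of the isomorphism class of $\cF$ in the finite group $N_G(\fa)/L$. For $V=\fg$ one recovers Lusztig's notions.

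Suppose that a prime ring $B$ has a least non-zero ideal. Then the non-faithful $B$-modules form a Serre subcategory, and we call the quotient category $B\Modf$ the \emph{faithful quotient}. If $B$ is simple, then $B\Modf=B\Mod$.

\begin{maintheorem}\label{thmA}
There are finitely many conjugacy classes $\kappa_1,\dots,\kappa_r$ of cuspidal data. There is an equivalence $\bM(V/G)\simeq A\Mod$, where $A$ is a noetherian algebra whose prime ideals $I_\kappa$ are indexed by these classes. For a suitable numbering there is a chain of Serre subcategories
\[
0=\bM_0\subset\bM_1\subset\dots\subset\bM_r=\bM(V/G),
\]
in which each inclusion is part of a recollement, and the layer $\bM(V/G)_{\kappa_i}:=\bM_i/\bM_{i-1}$ is $(A/I_{\kappa_i})\Modf$.
\end{maintheorem}

Our main result identifies the layers.

\begin{maintheorem}\label{thmB}
For each cuspidal datum $\kappa=(\fa,\cF)$ there is a rational Cherednik algebra $\bH_\kappa=\bH_{c}(W_\kappa,\fa,\natural)$, twisted by a $2$-cocycle $\natural$, and an equivalence
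\[
\bM(V/G)_\kappa\simeq\bH_\kappa\Modf.
\]
The parameter $c$ is computed from the indicial roots of one ordinary differential operator for each reflection hyperplane, by formula \eqref{eq:parameter}.
\end{maintheorem}

Let $\cO(\bH_\kappa)$ be the category of finitely generated $\bH_\kappa$-modules on which $\fa^*$ acts locally nilpotently.

\begin{maincorollary}\label{corC}
There is a bijection
\[
\{\text{simple objects of }\bM(V/G)\}\longleftrightarrow\bigsqcup_\kappa\,\{\text{faithful simple }\bH_\kappa\text{-modules}\}.
\]
The objects supported on the nullcone correspond to the modules lying in the categories $\cO(\bH_\kappa)$.
\end{maincorollary}

The recollements do not split in general. The next result gives a criterion which involves only the finitely many orbits in the nullcone. It applies to $V=\fg$, where \eqref{eq:adjoint} gives the summands explicitly.

\begin{maintheorem}\label{thmD}
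Suppose that every coherent object of $\bM(V/G)$ supported on the nullcone is semisimple. Then each algebra $\bH_\kappa$ is simple, and there is an orthogonal decomposition
\[
\bM(V/G)\simeq\bigoplus_\kappa\bH_\kappa\Mod.
\]
\end{maintheorem}

Finally, we make the answer explicit in the mirabolic case.

\begin{maintheorem}\label{thmE}
Let $G=GL_n$, $V=\fgl_n\oplus\C^n$ and $\chi=t\cdot\mathrm{tr}$. Let $\ell\in\{1,2,\dots,\infty\}$ be the order of $t$ in $\C/\Z$. The classes of cuspidal data are indexed by the triples of non-negative integers with $n_0+\ell(n_++n_-)=n$, where $n_0=0$ if $\ell=1$ and $n_\pm=0$ if $\ell=\infty$. The corresponding algebra is
\[
\bH_\kappa=\bH_t(S_{n_0},\C^{n_0})\otimes\bigl(\fD(\C^{n_+})\rtimes S_{n_+}\bigr)\otimes\bigl(\fD(\C^{n_-})\rtimes S_{n_-}\bigr).
\]
\end{maintheorem}

To prove Theorem \ref{thmB}, we realize $A/I_\kappa$ as an algebra of \emph{matrix} differential operators on $\fa$. These operators may have poles along hyperplanes which are not reflection hyperplanes, and we do not construct a homomorphism to a Cherednik algebra. Instead, we attach to each hyperplane $m$ exponents, where $m$ is the order of its pointwise stabilizer. The key point (Lemma \ref{lem:lattice}) is that there are exactly $m$, whatever the size of the matrices. We then show that $A/I_\kappa$ is linked by a Morita context to the Cherednik algebra with the same exponents.

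\begin{remark}
The chain in Theorem \ref{thmA} lifts to the equivariant derived category, because the complexes with cohomology in $\bM_i$ are closed under limits and colimits. We do not compute the gluing functors or the higher extensions; by \cite{Gu2}, the latter are subtle already for $V=\fg$. Outside the mirabolic case, we also do not list the bi-orbital objects.
\end{remark}

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects facts about Cherednik algebras, slices and projective objects.
\item Section \ref{sec:recollement} classifies the prime ideals and proves Theorem \ref{thmA}.
\item Section \ref{sec:rankone} treats rank one and defines the parameter.
\item Section \ref{sec:layers} proves Theorem \ref{thmB} and Corollary \ref{corC}.
\item Sections \ref{sec:split} and \ref{sec:mirabolic} prove Theorems \ref{thmD} and \ref{thmE}.
\end{itemize}

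\subsection{Related work}
The link between mirabolic $D$-modules and Cherednik algebras comes from Etingof--Ginzburg \cite{EG} and Gan--Ginzburg \cite{GG}; see also \cite{BG}. The closest result to Theorem \ref{thmB} is due to Bellamy, Levasseur, Nevins and Stafford \cite{BLNS}. For polar $V$ they construct a radial parts homomorphism from $\fD(V)^G$ to a spherical Cherednik algebra, with applications in \cite{BNS}. In our terms this concerns one cuspidal datum, with $\fa=\fc$, and scalar operators. We take from them the strategy of computing parameters on rank one slices.

The algebras $A_U$ below, their triangular structure and the finiteness of their primitive spectra appear in work of Bellamy and Boos \cite{BB}, who study semisimplicity for the framed cyclic quiver. The existence of a projective generator is known for all affine $G$-varieties \cite{BGR}. Classifying ideals by restriction to slices is an idea of Losev \cite{Lo}, and the shape of Theorem \ref{thmB} is parallel to the description in \cite{LS} of the layers of Cherednik category $\cO$ by twisted Hecke algebras. Recollements of a different origin were found in \cite{MN}. Morita contexts between Cherednik algebras and algebras of scalar operators defined by ad-nilpotence were used by Berest and Chalykh \cite{BC}. Our localization along a hyperplane follows \cite{BE}.

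On the holonomic side, Hecke algebras of complex reflection groups arise in the work of Grinberg \cite{Gr} on polar representations, and of Vilonen--Xue and Liu--Tsai--Vilonen--Xue \cite{VX,LTVX} on graded Lie algebras. The term ``bi-orbital'' is taken from that literature. Sheaves on the nullcone of a graded Lie algebra are studied in \cite{LY}.

\subsection{Example: the symmetric space of $SL_2(\mathbb R)$}
Let $G=\C^\times$ act on $V=\C^2$ with weights $\pm1$, and let the twist be $t\in\C$. The Cartan subspace is a line with coordinate $z$. It carries one cuspidal datum, with $W_\kappa=\Z/2$. The radial part of the Laplacian is
\[
\partial_z^2+z^{-1}\partial_z-t^2z^{-2}.
\]
Its exponents are $\pm t$, and \eqref{eq:parameter} gives $\bH_\kappa=\bH_{t-1/2}(\Z/2,\C)$.

If $t\notin\Z$, there is no other datum and $\bM(V/G)\simeq\bH_\kappa\Mod$. If $t\in\Z$, the delta modules of the two axes are bi-orbital, and each contributes a layer equivalent to vector spaces. They have non-split extensions with the delta module of the origin, which lies in the top layer. So the recollement does not split.

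For any split symmetric space, the slice along a root hyperplane is of this form. Hence the faithful quotient of $\bH_{1/2}(W)\Mod$ occurs as a layer for every Weyl group $W$.

\subsection{Notation and conventions}
\begin{itemize}
\item $\fD(X)$ is the ring of differential operators on $X$. For a function field $F$, $\fD_F$ is the ring of differential operators with coefficients in $F$.
\item We put $R=\C[V]^G$ and $R^\vee=\Sym(V)^G$, with augmentation ideals $R_+$ and $R_+^\vee$.
\item A subscript $\fa$, as in $R_\fa$ or $A_\fa$, denotes the same construction for $(L_\fa,V_\fa)$ and the restricted twist.
\item The prime ideal of $R$ defining the image of a flat $\fa$ is $\fp_\fa$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Quotient categories}
Let $K$ be an idempotent ideal in a ring $A$. Then $(A/K)\Mod$ is a Serre subcategory of $A\Mod$ which is closed under sums and products, so it defines a recollement. The simple objects of the quotient correspond to the simple modules not killed by $K$. The least non-zero ideal of a prime ring is idempotent, so this applies to faithful quotients.

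\begin{lemma}\label{lem:head}
Let $j^*$ be a Serre quotient functor with a right adjoint $j_*$. Let $P$ be an object of finite length with simple head $S$, and suppose that $j^*S\ne0$. If $j^*P$ is semisimple, then $j^*P=j^*S$.
\end{lemma}
\begin{proof}
Let $S'$ be simple with $j^*S'\neq0$. The object $j_*j^*S'/S'$ is killed by $j^*$, and no non-zero quotient of $P$ is. Thus $\Hom(j^*P,j^*S')=\Hom(P,S')$.
\end{proof}

We will use Ginzburg's generalization of Duflo's theorem.

\begin{theorem}[{\cite[Theorem 2.3.1]{Gi}}]\label{thm:duflo}
Let $A$ be a $\C$-algebra with an inner $\Z$-grading. Let $A^+$ and $A^-$ be finitely generated, commutative, connected graded subalgebras, in non-negative and non-positive degrees respectively. Suppose that $A$ is a finitely generated $(A^+,A^-)$-bimodule. Then every prime ideal of $A$ is the annihilator of a simple module on which the augmentation ideal of $A^-$ acts locally nilpotently.
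\end{theorem}

\subsection{Twisted rational Cherednik algebras}\label{sec:cherednik}
Let $W\subset GL(\fa)$ be a finite group and $F=\C(\fa)$. Let $\C^\natural W$ be a twisted group algebra, with basis $\dot w$. Fix a finite $W$-stable set of hyperplanes $\fb=\ker\alpha_\fb$, and let $\Gamma_\fb\subseteq W$ be the cyclic group fixing $\fb$ pointwise. A \emph{parameter} is a family $c_\fb\in\C^\natural\Gamma_\fb$ with $\dot wc_\fb\dot w^{-1}=c_{w\fb}$.

The algebra $\bH=\bH_c(W,\fa,\natural)$ is the subalgebra of $\fD_F\rtimes\C^\natural W$ generated by $\C[\fa]$, $\C^\natural W$ and the Dunkl operators
\[
T_y=\partial_y-\sum_\fb\frac{\alpha_\fb(y)}{\alpha_\fb}\,c_\fb\qquad(y\in\fa).
\]
By the usual computation, the $T_y$ commute and satisfy the Cherednik relations. So $\bH$ is the algebra of \cite{EG}, twisted as in \cite{Ch}, and
\[
\bH=\C[\fa]\otimes\C^\natural W\otimes\Sym(\fa).
\]
Adding scalars to the $c_\fb$ does not change the relations. For a Coxeter group with trivial cocycle, $\bH_t$ denotes the algebra with $c_\fb=t\,s_\fb$, where $s_\fb$ is the reflection. It is isomorphic to $\bH_{-t}$.

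Inverting the non-zero elements of $\C[\fa]^W$ turns $\bH$ into the simple ring $\fD_F\rtimes\C^\natural W$. Hence $\bH$ is prime, and each non-zero ideal meets $\C[\fa]\setminus0$. The relations are symmetric in $\fa$ and $\fa^*$, so each non-zero ideal also meets $\Sym(\fa)\setminus0$.

\subsection{Flats and slices}
Choose a maximal compact subgroup $G_c$ and an invariant Hermitian form on $V$. A vector $v$ is \emph{minimal} if $v\perp\fg v$. By Kempf--Ness theory \cite{KN}, an orbit is closed if and only if it contains a minimal vector. Its minimal vectors then form one $G_c$-orbit, and $G_v$ is the complexification of $(G_c)_v$ for each of them.

By \cite[\S2]{DK}, the form and the Cartan subspace can be chosen so that
\begin{equation}\label{eq:polar}
\fc\perp\fg\fc,\qquad \fg\fc=\fg x_0\ \text{ for some }x_0\in\fc,\qquad\dim\fc=\dim V\git G.
\end{equation}
We use nothing else about polarity, and we call any subspace satisfying \eqref{eq:polar} a Cartan subspace. Its vectors are minimal, so $\fc\to V\git G$ is finite and surjective, and every closed orbit meets $\fc$. The antilinear bijection $V\to V^*$ matches orbits with orbits, so $V^*$ is again visible and polar.

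For $x\in\fc$ put
\[
L=G_x,\quad\fa=\fc^L,\quad\fa^\reg=\{y\in\fa:G_y=L\},\quad N_\fa=(\fg x)^\perp,\quad V_\fa=N_\fa\cap\fa^\perp .
\]
A \emph{wall} of $\fa$ is a flat of codimension one in $\fa$.

\begin{lemma}\label{lem:flats}
\begin{enumerate}
\item We have $N_\fa^L=\fa$ and $\fg\fa=\fg x$. The representation $(L,V_\fa)$ is visible, with Cartan subspace $\fc\cap V_\fa$.
\item There are finitely many flats, and $\fa\setminus\fa^\reg$ is a union of smaller flats.
\item If $g\in G$ takes a point of $\fa^\reg$ into $\fb^\reg$, for a flat $\fb$, then $g\fa=\fb$ and $gV_\fa=V_\fb$. In particular $W_\fa=N_G(\fa)/L$ is finite, and $\fa^\reg/W_\fa\to V\git G$ is injective.
\item Let $\fb$ be a wall of $\fa$. Then the line $\fd=\fa\cap V_\fb$ is a flat of $(L_\fb,V_\fb)$, with group $L$ and slice $\fd\oplus V_\fa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The space $N_\fa$ is $L$-stable and contains $\fc$, so $\fg x\oplus\fl\fc\subseteq\fg\fc$. On the other hand, $\dim\fg x_0\le\dim\fg x+\dim\fl x_0$. Hence $\fl\fc=\fl x_0$, and $\fg\fc$ is the orthogonal sum of $\fg x$ and $\fl\fc$. By Luna's slice theorem \cite{Lun}, $N_\fa$ is visible and $\dim N_\fa\git L=\dim\fc$. So $\fc$ is a Cartan subspace of $N_\fa$. It meets every closed orbit, and therefore contains $N_\fa^L$. For $y\in\fa$, the space $(\fg y)^\perp$ is $L$-stable and contains $\fc$. Thus $\fg y\perp\fl\fc$, which gives $\fg y\subseteq\fg x$.

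(2) By the slice theorem, $\fa^\reg$ is open in $\fa$, and the Luna stratum of $x$ has dimension $\dim N_\fa^L=\dim\fa$. So $\fa$ is the closure of an irreducible component of the preimage of that stratum in $\fc$. There are finitely many such components. A point $y\in\fa\setminus\fa^\reg$ lies in the smaller flat $\fc^{G_y}$.

(3) By Kempf--Ness, $g\in G_cL$, so we may assume that $g$ is unitary. The claim then follows from (1).

(4) The stabilizer in $L_\fb$ of a non-zero $y\in\fd$ is $L$. Counting dimensions gives $\fg\fa=\fg\fb\oplus\fl_\fb y$. Now take orthogonal complements.
\end{proof}

The next lemma uses only visibility. Sharper results are known in many cases \cite{BLLT}. Let $\mu:V\times V^*\to\fg^*$ be the moment map.

\begin{lemma}\label{lem:finite}
The ring $\C[\mu^{-1}(0)]^G$ is a finite module over $R\otimes R^\vee$.
\end{lemma}
\begin{proof}
Otherwise the zero locus $Z$ of $R_+$ and $R_+^\vee$ in $\mu^{-1}(0)\git G$ is a non-zero cone. It is stable under the two scaling actions. A torus fixed point of $\operatorname{Proj}\C[Z]$ gives a point $p\ne0$ of $Z$ at which all non-vanishing bihomogeneous invariants have proportional bidegrees. As $p\in Z$, both entries of such a bidegree are positive. Thus $p$ is fixed by $(x,\xi)\mapsto(\tau^ax,\tau^{-b}\xi)$ for some $a,b>0$.

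Let $(x,\xi)$ be a minimal vector over $p$, and write $\xi=(\,\cdot\,,y)$. Then $y\neq0$. For $|\tau|=1$, the vector $(\tau^ax,\tau^{-b}\xi)$ is also minimal, so it lies in $G_c(x,\xi)$. After replacing $(a,b)$ by a multiple, we obtain $\gamma:S^1\to G_c$ with $\gamma(\tau)x=\tau^ax$ and $\gamma(\tau)y=\tau^by$. Hence the line $x+\C y$ lies in the nullcone.

By visibility, one orbit contains almost all of this line. So for almost all $s\in\C$ there is $u\in\fg$ with $y=u(x+sy)$. The equation $\mu=0$ and minimality give
\[
(ux,y)=(uy,x)=0,\qquad(ux,x)=(uy,y).
\]
It follows that $(y,y)=s(uy,y)=s(ux,x)=s(y,x)$ for almost all $s$. This forces $y=0$, a contradiction.
\end{proof}

\subsection{Projective objects}
Let $U$ be a finite dimensional $G$-module. The exact functor $\Hom_G(U,-)$ on $\bM(V/G)$ is corepresented by a coherent projective object $P_U$, a quotient of $\fD(V)\otimes U$. These objects generate the category. Put
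\[
A=A_U=\End(P_U)^{\mathrm{op}}.
\]
This is a quotient of $(\fD(V)\otimes\End U^*)^G$. It is graded by the adjoint action of the Euler operator, and the images of $R$ and $R^\vee$ act locally ad-nilpotently. In particular, we may localize $A$ and its ideals at any multiplicative subset of $R$.

For the order filtration, $\gr A$ is a finite module over $\C[\mu^{-1}(0)]^G$. Thus $A$ is noetherian. By Lemma \ref{lem:finite},
\begin{equation}\label{eq:triangular}
A=\textstyle\sum_iR^\vee a_iR\quad\text{for finitely many }a_i\in A.
\end{equation}
So Theorem \ref{thm:duflo} applies, with $A^-$ the image of $R$ and the grading reversed. The simple $A$-modules are the non-zero spaces $\Hom_G(U,\cF)$ with $\cF$ simple.

\begin{lemma}\label{lem:fd}
\begin{enumerate}
\item A quotient algebra of $A$ in which $R_+$ is nilpotent is finite dimensional.
\item Let $\cF$ be simple, with $E=\Hom_G(U,\cF)\ne0$. Then $\cF$ is bi-orbital if and only if $\dim E<\infty$.
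\end{enumerate}
\end{lemma}
\begin{proof}
(1) The quotient is finite over $R^\vee$ by \eqref{eq:triangular}, so its graded pieces are finite dimensional. The Euler operator has degree zero, so it is algebraic. Its adjoint action therefore has finitely many eigenvalues.

(2) Being bi-orbital means that $R_+$ and $R_+^\vee$ act locally nilpotently. By ad-nilpotence this can be tested on $E$. If it holds, then $E$ is finite dimensional by \eqref{eq:triangular}. The converse follows from the grading.
\end{proof}

Twisted equivariant $D$-modules on an orbit $G/G_v$ are representations of $G_v$ on which the Lie algebra acts by a fixed character. They form a semisimple category with finitely many simple objects. Together with Lemma \ref{lem:flats}, this shows that there are finitely many cuspidal data.

\subsection{Restriction to a slice}
Let $\fa$ be a flat, and put $S=\C[N_\fa]^L=\C[\fa]\otimes R_\fa$. The algebra $A_\fa$ is formed using $U|_L$. We regard a scheme point $\eta$ of $\fa^\reg$ as a point of $\operatorname{Spec}S$, via $\fa=\fa\times\{0\}$.

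\begin{proposition}\label{prop:slice}
There is an algebra homomorphism $\phi:A\to(\fD(\fa)\otimes A_\fa)_\eta$ with the following properties.
\begin{enumerate}
\item It identifies the target with $S_\eta\otimes_RA$.
\item For each ideal $I\subseteq A$, we have $S_\eta\otimes_RI=(\fD(\fa)\otimes J)_\eta$ for an ideal $J\subseteq A_\fa$. This extension of ideals preserves products.
\item It preserves Euler operators. If $p\in R^\vee$ is homogeneous of order $d$, then $\phi(p)$ is $p|_{\fa^*}\otimes1$ plus terms of order less than $d$ along $\fa$.
\item It is compatible with further localization and with iterated slices. If $\eta$ is the generic point, then its image is $W_\fa$-invariant.
\end{enumerate}
\end{proposition}
\begin{proof}
By the slice theorem, $\operatorname{Spec}S\to\operatorname{Spec}R$ is \'etale near $\eta$, and there $G\times^LN_\fa\to V$ is its base change. \'Etale pullback preserves the objects $P_U$. So does the equivalence between $G$-equivariant modules on $G\times^LN_\fa$ and $L$-equivariant modules on $N_\fa$, since it is compatible with the underlying equivariant quasi-coherent sheaves. This gives $\phi$, (1) and (4).

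The bimodule structure near any element of the target factors through an infinitesimal neighbourhood of the diagonal. These neighbourhoods commute with \'etale base change, so $S_\eta\phi(I)=\phi(I)S_\eta$. This is therefore an ideal, and its formation preserves products. It is the localization of an ideal of $\fD(\fa)\otimes A_\fa$. Since $\fD(\fa)$ is central simple, (2) follows.

The Euler vector field is tangent to $N_\fa$. The operator $\phi(p)$ is represented by an operator of order at most $d$ on the slice, with scalar symbol. The value of this symbol at $(v,\xi)$ is $p(\tilde\xi)$, where $\tilde\xi\in V^*$ extends $\xi$ and kills $\mathfrak sv$, for a fixed $L$-stable complement $\mathfrak s$ of $\fl$ in $\fg$. For $y\in\fa$ we have $(\fg v,y)=0$, because $v\perp\fg y$. So the covector $(\,\cdot\,,y)$ is its own extension. This proves (3).
\end{proof}

\section{The Recollement by Cuspidal Data}\label{sec:recollement}

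\subsection{Prime ideals}
Fix a flat $\fa$, and write $\fp=\fp_\fa$ and $F=\C(\fa)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $I\subseteq A$ be an ideal and $\eta\in\fa^\reg$ a scheme point. Suppose that $S_\eta\otimes_RA/I$ is non-zero and is killed by a power of the maximal ideal of $S_\eta$. Then $\eta$ is the generic point of $\fa$, and $S_\eta\otimes_RA/I=\fD_F\otimes C$ for a finite dimensional quotient $C$ of $A_\fa$.
\item If $J\subseteq A_\fa$ is a $W_\fa$-stable ideal of finite codimension, then $A_\fp\to(\fD_F\otimes A_\fa/J)^{W_\fa}$ is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write the algebra as $(\fD(\fa)\otimes A_\fa/J)_\eta$. Before localization, its support over $S$ is $\fa\times Z$, where $Z$ is the zero set of $J\cap R_\fa$. The grading is inner, so $J$ is graded and $Z$ is a cone. By hypothesis, $\eta$ is a generic point of $\fa\times Z$. Hence $\eta$ is generic in $\fa$ and $Z=\{0\}$. Now apply Lemma \ref{lem:fd}(1).

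(2) Let $\eta$ be the generic point. By Lemma \ref{lem:flats}(3), the residue field of $\fp$ is $F^{W_\fa}$. So $S_\eta/\fp^kS_\eta$ is a Galois extension of $R_\fp/\fp^kR_\fp$ with group $W_\fa$. For large $k$, the map $(S_\eta/\fp^kS_\eta)\otimes_RA\to\fD_F\otimes A_\fa/J$ is defined and surjective. Take invariants.
\end{proof}

Let $\kappa=(\fa,\cF)$ be a cuspidal datum with $E=\Hom_L(U,\cF)\neq0$. Then $\End E$ is a quotient of $A_\fa$, and $W_\kappa$ acts on it by automorphisms. Define
\[
Q_\kappa=(\fD_F\otimes\End E)^{W_\kappa},\qquad I_\kappa=\ker(A\to Q_\kappa),\qquad B_\kappa=A/I_\kappa.
\]
The ring $Q_\kappa$ is simple, being a corner of the simple ring $(\fD_F\otimes\End E)\rtimes W_\kappa$.

\begin{proposition}\label{prop:primes}
\begin{enumerate}
\item The image of $\fp$ in $B_\kappa$ is nilpotent, and $B_\kappa\subseteq(B_\kappa)_\fp=Q_\kappa$. Every non-zero ideal of $B_\kappa$ meets the image of $R\setminus\fp$.
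\item The map $\kappa\mapsto I_\kappa$ is a bijection from the classes of cuspidal data with $E\neq0$ to the prime ideals of $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) An element $f\in R$ maps to $f|_\fa$ plus an element of the nilpotent ring $\C[\fa]\otimes\operatorname{im}(R_{\fa,+})$. Apply Lemma \ref{lem:local}(2) to the intersection of the annihilators of the $W_\fa$-conjugates of $E$. This gives $(B_\kappa)_\fp=Q_\kappa$. The last assertion holds because $Q_\kappa$ is simple.

(2) By (1), $I_\kappa$ is prime and determines $\fp$. By Lemma \ref{lem:flats}(3), it therefore determines the class of $\fa$. If $\kappa,\kappa'$ are non-conjugate data on the same flat, then $A_\fp\to Q_\kappa\times Q_{\kappa'}$ is surjective by Lemma \ref{lem:local}(2). So $I_\kappa\neq I_{\kappa'}$.

Now let $I$ be any prime ideal, and let $f\in R$. By ad-nilpotence, the elements of $A/I$ killed on the left by a power of $f$ form a two-sided ideal. It is finitely generated on the right, so one power of $f$ kills it. Thus either $f$ is nilpotent in $A/I$, or left multiplication by $f$ is injective. The nilpotent $f$ form a prime ideal $\fp$, and $A/I\subseteq(A/I)_\fp$.

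Choose a scheme point $\eta\in\fc$ over $\fp$. It lies in $\fa^\reg$ for some flat $\fa$. By faithful flatness and Lemma \ref{lem:local}(1), $A/I$ embeds in $\fD_F\otimes C$ with $C$ finite dimensional. By Lemma \ref{lem:fd}(2), the simple $C$-modules define cuspidal data $\kappa$, and these satisfy $I\subseteq I_\kappa$. The intersection of these $I_\kappa$ maps into the nilpotent ideal $\fD_F\otimes\operatorname{rad}C$. Since $I$ is prime, it equals one of the $I_\kappa$.
\end{proof}

\begin{corollary}\label{cor:generator}
If $\Hom_L(U,\cF)\ne0$ for every cuspidal datum, then $P_U$ is a projective generator.
\end{corollary}
\begin{proof}
Let $U\subseteq U'$, and let $\varepsilon\in A_{U'}$ be the idempotent of the summand $P_U$. Its image in each $Q_\kappa$ is non-zero, so it lies in no maximal ideal. Thus $P_{U'}$ is a summand of a sum of copies of $P_U$.
\end{proof}

Every representation of a reductive subgroup occurs in a representation of $G$. So we can fix $U$ such that the corollary applies to $V$ and to every $V_\fa$. Then $\bM(V/G)\simeq A\Mod$ and $\bM(V_\fa/L_\fa)\simeq A_\fa\Mod$.

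\subsection{Proof of Theorem \ref{thmA}}
Number the classes $\kappa_i=(\fa_i,\cF_i)$ so that the pairs $(\dim\fa_i,\dim\operatorname{supp}\cF_i)$ are lexicographically non-decreasing. Put $I_i=I_{\kappa_i}$. By Proposition \ref{prop:primes}(1), $I_j\supsetneq I_i$ implies $j<i$. Define
\[
K_0=A,\qquad K_i=K_{i-1}I_iK_{i-1}.
\]

\begin{lemma}\label{lem:idempotent}
The ideal $K_i$ is contained in every finite product of ideals taken from $I_1,\dots,I_i$. In particular, it is idempotent.
\end{lemma}
\begin{proof}
We use induction on $i$. Write $K=K_{i-1}$ and $\kappa_i=(\fa,\cF)$. Let $I$ be such a product, and note that every prime containing $I$ is some $I_j$ with $j\le i$.

Suppose that $X=(K_i+I)/I$ is non-zero, and let $X'$ be a simple quotient bimodule. Its left annihilator is a prime containing $I$. Since $KX=X$, this prime does not contain $K$, so it is $I_i$. As $X'$ is finitely generated on the right and $I_i$ does not meet $R\setminus\fp$, we have $X'_\fp\ne0$. Hence $X_\fp\ne0$.

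For $j\le i$, the ideal $\fp_{\fa_j}$ is either equal to $\fp$ or not contained in it. So $\fp$ is nilpotent in $(A/I)_\fp$, and Lemma \ref{lem:local}(1) gives $S_\eta\otimes_RA/I=\fD_F\otimes C$ at the generic point $\eta$. Let $K',I'\subseteq C$ be the ideals obtained by extending $K$ and $I_i$. We will show that $K'I'K'=0$, which contradicts $X_\fp\neq0$.

The simple $C$-modules come from data conjugate to $\kappa_j$ with $j\leq i$. The ideal $I'$ kills those with $j=i$, and $K'$ kills the others. Since $K'$ is idempotent, $K'=C\varepsilon C$ for an idempotent $\varepsilon$. The module $C\varepsilon$ is then a sum of projective covers $P$ of conjugates of $\cF$.

View such a $P$ as an object of $\bM(V_\fa/L)$. By our numbering, it is supported on orbits in the nullcone of dimension at most $\dim\operatorname{supp}\cF$. Remove the orbits in the nullcone of smaller dimension. The restriction of $P$ is then supported on a disjoint union of closed orbits, so it is semisimple. By Lemma \ref{lem:head}, the radical of $P$ has no composition factor conjugate to $\cF$. Therefore $\varepsilon\operatorname{rad}(C\varepsilon)=0$. But $I'\varepsilon\subseteq\operatorname{rad}(C\varepsilon)$, so $\varepsilon I'\varepsilon=0$, as required.
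\end{proof}

Put $\bM_i=(A/K_i)\Mod$. In a noetherian ring some product of primes is zero, so $\bM_r=A\Mod$. Each inclusion $\bM_{i-1}\subset\bM_i$ is defined by an idempotent ideal, so it is part of a recollement.

A non-zero ideal of $B=A/I_i$ contains a product of primes strictly larger than $I_i$. Thus it contains the image of $K_{i-1}$. This image is non-zero, since $I_i$ contains no $I_j$ with $j<i$. So it is the least non-zero ideal of $B$, and $B\Modf$ is defined.

The subcategory $B\Mod\subseteq\bM_i$ is closed under subquotients, so $B\Modf\to\bM_i/\bM_{i-1}$ is fully faithful. An object $X\in\bM_i$ is isomorphic in the quotient to the $B$-module $K_{i-1}X/I_iK_{i-1}X$. Hence the functor is an equivalence. This proves Theorem \ref{thmA}. \qed

\section{The Rank One Case}\label{sec:rankone}
In this section and the next, we fix $\kappa=(\fa,\cF)$ and write $W=W_\kappa$, $B=B_\kappa$ and $n=\dim E$. Put
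\[
\Lambda=(\fD_F\otimes\End E)\rtimes W.
\]
Each $w\in W$ acts on $\End E$ as conjugation by some $\rho(w)\in GL(E)$. The elements $\dot w=\rho(w)^{-1}w$ commute with $\End E$ and span a twisted group algebra $\C^\natural W$. This defines $\natural$, and
\[
\Lambda=(\fD_F\rtimes\C^\natural W)\otimes\End E.
\]

\subsection{The algebra attached to a wall}
Fix a wall $\fb$, and write $\fa=\fb\oplus\fd$ as in Lemma \ref{lem:flats}(4). Let $z$ be a coordinate on $\fd$. Let $\Gamma=\Gamma_\fb$ have order $m$ and averaging idempotent $e_\Gamma$. As $\Gamma$ is cyclic, we may take $\rho|_\Gamma$ to be a homomorphism.

The pair $(\fd,\cF)$ is a cuspidal datum for $(L_\fb,V_\fb)$, with relative Weyl group $\Gamma$. Let $B^1$ be the corresponding prime quotient of $A_\fb$. Grade $E$ compatibly with $A_\fa$, and give $z$ degree one. By Proposition \ref{prop:slice}(3), $B^1$ is a graded subalgebra of
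\[
Q^1=(\C[z^{\pm1}][\partial_z]\otimes\End E)^\Gamma\ \subseteq\ \Lambda^1=(\C[z^{\pm1}][\partial_z]\otimes\End E)\rtimes\Gamma .
\]

Choose homogeneous elements of $R_{\fb,+}$ and $R^\vee_{\fb,+}$ which do not vanish on $\fd$ and $\fd^*$ respectively. By multiplying translates, we arrange that they are fixed by the stabilizer of $\fb$ in $W$. After taking powers and rescaling, their images in $B^1$ have the form
\[
X=z^d+(\text{nilpotent of order zero}),\qquad Y=\partial_z^d+(\text{lower order}),
\]
where $m$ divides $d$. Both act locally ad-nilpotently on $B^1$, and $X$ is a unit in $Q^1$. Moreover,
\begin{equation}\label{eq:invertX}
B^1[X^{-1}]=Q^1.
\end{equation}
Indeed, let $u\in Q^1$ be homogeneous. By Proposition \ref{prop:primes}(1), $fu\in B^1$ for some $f\in R_\fb$ with $f|_\fd\ne0$. Since $B^1$ is graded, we may take $f$ homogeneous. Then $f$ has no zero on $\fd\setminus0$, so it is invertible in $B^1[X^{-1}]$.

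\subsection{Exponents}
Let $s$ be an indeterminate. Consider the graded $\Lambda^1$-module
\[
\widetilde\cV=\bigoplus_{j\in\Z}\C[s]\,z^{s+j}\otimes E,
\]
where $\Gamma$ fixes $z^s$ and acts on $E$ by $\rho$. Its invariants $\cV=e_\Gamma\widetilde\cV$ form a graded $Q^1$-module. Each piece $\cV_j$ is free over $\C[s]$, and the ranks of $m$ consecutive pieces add up to $n$.

For $\lambda\in\C$, let $\pi=s-\lambda$ and $O=\C[s]_{(\pi)}$. A superscript $\lambda$ denotes localization to $O$. Define
\begin{equation}\label{eq:index}
a(\lambda)=\frac m{nd}\cdot\operatorname{length}_O\operatorname{coker}\bigl(Y:\cV^\lambda\to\cV^\lambda\bigr).
\end{equation}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item The function $a$ is finite and $m$-periodic, and $\sum_{\lambda\in\C/m\Z}a(\lambda)=m$.
\item Each $a=a(\lambda)$ is an integer. The graded $O$-module $\cL=\bigcap_{k\ge0}Y^k\cV^\lambda$ is $B^1$-stable and contains $\pi^a\cV^\lambda$. It agrees with $\cV^\lambda$ in all high degrees and with $\pi^a\cV^\lambda$ in all low degrees.
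\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $Y:\cV_j\to\cV_{j-d}$ is a matrix polynomial in $s$ of degree $d$. Its leading coefficient is multiplication by $z^{-d}$, which is invertible. So its determinant $b_j(s)$ has degree $d\rk\cV_j$.

The substitution $\sigma:s\mapsto s+1$, $z^s\mapsto z^{s+1}$ commutes with differential operators, and $\sigma^m$ commutes with $\Gamma$. Hence $b_{j+m}(s)=b_j(s+m)$ up to a scalar. The length in \eqref{eq:index} is $\sum_j\operatorname{ord}_\lambda b_j$. This is the number of roots of $b_1\cdots b_m$ in $\lambda+m\Z$, and that polynomial has degree $nd$.

(2) By (1), $Y:\cV_j^\lambda\to\cV_{j-d}^\lambda$ is always injective, and it is bijective for almost all $j$. Therefore $\cL_j=Y^k\cV^\lambda_{j+kd}$ for large $k$, and $\cL_j=\cV_j^\lambda$ for $j\gg0$. For $j\ll0$, the colength of $\cL_j$ depends only on $j$ modulo $d$. The sum of $d$ consecutive such colengths is the length in \eqref{eq:index}.

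For $u\in B^1$, ad-nilpotence gives a $k_0$ with $uY^k\in Y^{k-k_0}B^1$ for all $k\geq k_0$. So $\cL$ is $B^1$-stable. For the same reason, $\cL'=\bigcap_{k\geq0}X^k\cL$ is $B^1$-stable.

The operator $X$ is an automorphism of $\cV^\lambda$ of degree $d$. Comparing colengths gives $X\cL_{j-d}=\cL_j$ for $j\ll0$. Thus $\cL'$ agrees with $\cL$ in low degrees. Also $X\cL'=\cL'$, so $\cL'$ is $Q^1$-stable by \eqref{eq:invertX}.

Now $O\otimes(\C[z^{\pm1}]\otimes\End E)^\Gamma$ is the full endomorphism ring of the free $O[z^{\pm m}]$-module $\cV^\lambda$. It follows that $\cL'$ is the product of $\cV^\lambda$ with a non-zero graded ideal of $O[z^{\pm m}]$. That is, $\cL'=\pi^{a'}\cV^\lambda$ for an integer $a'\ge0$. The sum of $d$ consecutive colengths in low degrees is then $a'nd/m$, so $a'=a$.
\end{proof}

\begin{remark}\label{rem:U}
To compute $a$, one may replace $U$ by any representation of $L_\fb$ for which $E\ne0$. Indeed, a summand of $U$ cuts out summands of $E$, $\cV$ and $\cL$, compatibly with $\rho$. By (2), any non-zero such summand determines $a$.
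\end{remark}

\subsection{The parameter}
For $i\in\Z$, let $\epsilon_i\in\C^\natural\Gamma$ be the idempotent which projects $\widetilde\cV$ onto the terms $z^{s+j}\otimes E$ with $j\equiv i\bmod m$. We write $c_\fb=\sum_{i\bmod m}c_i\epsilon_i$, where the sequence $(c_i)_{i\in\Z}$ is $m$-periodic. We require that
\begin{equation}\label{eq:parameter}
\#\{i\in\Z:\ c_i-i=\lambda\}=a(\lambda)\qquad\text{for all }\lambda\in\C.
\end{equation}

\begin{lemma}\label{lem:parameter}
There is a solution $c_\fb$ of \eqref{eq:parameter} which is invariant under the stabilizer of $\fb$ in $W$.
\end{lemma}
\begin{proof}
Let $g$ stabilize $\fb$. It commutes with $\Gamma$, so the commutator $[\rho(w),\rho(g)]$ is a character $\psi(w)$ of $\Gamma$. Choose $p$ such that $\Gamma$ acts on $z^p$ by $\psi$. Conjugation by $g$ (equivalently, by $\dot g$) multiplies $\dot w$ by $\psi(w)$, so it sends $\epsilon_i$ to $\epsilon_{i-p}$.

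The operator $\tilde g(z^{s+j}\otimes v)=z^sg(z^j)\otimes\rho(g)v$ commutes with $Y$, because $g$ fixes $Y$. The composite $\sigma^{-p}\tilde g$ commutes with both $Y$ and $\Gamma$, and it translates $s$ by $-p$. Hence $a$ is $p$-periodic.

As $g$ varies, the integers $p$ form a subgroup $p_0\Z\supseteq m\Z$. By Lemma \ref{lem:lattice}, $a$ is the multiplicity function of a multiset $\{\lambda_0,\dots,\lambda_{p_0-1}\}$ in $\C/p_0\Z$. Choose representatives, put $c_i=\lambda_i+i$ for $0\le i<p_0$, and extend $p_0$-periodically.
\end{proof}

We make this choice for one wall in each $W$-orbit, and transport all the choices to the other walls by $W$. The result is a parameter $c$. We define $\bH_\kappa=\bH_c(W,\fa,\natural)$.

\subsection{Bounding the poles}
A set of operators is \emph{bounded} if the principal symbols of its elements have poles of bounded order along $z=0$. Let $\sH^1\subseteq\Lambda^1$ be the subalgebra generated by $z$, $\Gamma$, $\End E$ and $T=\partial_z-z^{-1}c_\fb$.

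\begin{lemma}\label{lem:bounded}
For large $N$, the spaces $B^1e_\Gamma z^N\sH^1$ and $\sH^1z^Ne_\Gamma B^1$ are bounded.
\end{lemma}
\begin{proof}
Let $\lambda$ run over representatives of the finitely many classes modulo $m$ with $a(\lambda)>0$. Put
\[
\widetilde\cL=\bigoplus_j\pi^{a_j}O\,z^{s+j}\otimes E,\qquad a_j=\#\{i>j:c_i-i=\lambda\}.
\]
Since $Tz^{s+j}=(s+j-c_j)z^{s+j-1}$, the module $\widetilde\cL$ is $\sH^1$-stable. By \eqref{eq:parameter}, it contains $\pi^a\widetilde\cV^\lambda$, agrees with $\widetilde\cV^\lambda$ in high degrees, and agrees with $\pi^a\widetilde\cV^\lambda$ in low degrees. Comparison with Lemma \ref{lem:lattice}(2) gives
\[
e_\Gamma z^N\widetilde\cL\subseteq\cL,\qquad z^N\cL\subseteq\widetilde\cL\qquad(N\gg0).
\]
Thus an element $u$ of either space sends the high degree part of $\widetilde\cV^\lambda$ into $\cL+\widetilde\cL$. The low degree components of the result are divisible by $\pi^a$. The meanings of ``high'' and ``low'' here do not depend on $u$.

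Write $u=\sum_{k,i}z^{-k}f_{k,i}(z\partial_z)\epsilon_i$, where the $f_{k,i}$ are polynomials with coefficients in $\End E$. For $j\equiv i\bmod m$ we have
\[
u(z^{s+j}\otimes v)=\sum_kz^{s+j-k}\otimes f_{k,i}(s+j)v.
\]
So there is a constant $C$, independent of $u$, such that $f_{k,i}$ vanishes to order at least $a(\lambda)$ at $\lambda+j$ whenever $j\equiv i$ and $C\le j\le k-C$. These points are distinct, and $\sum a(\lambda)=m$. Hence every non-zero $f_{k,i}$ has degree at least $k-2C-m$.

The symbol of the term indexed by $(k,i)$ is divisible by $z^{\deg f_{k,i}-k}$. The symbols of different terms are linearly independent. So the principal symbol of $u$ has a pole of order at most $2C+m$.
\end{proof}

\section{The Cherednik Algebra of a Layer}\label{sec:layers}
We now pass from the walls to the whole of $\fa$. Put $\sH=\bH_\kappa\otimes\End E\subseteq\Lambda$ and $e=|W|^{-1}\sum_ww$. The algebra $B$ commutes with $W$, and we identify $B\subseteq Q_\kappa$ with $Be\subseteq e\Lambda e$.

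\subsection{Two bimodules}
Choose $N$ such that Lemma \ref{lem:bounded} holds for every wall. Let $\delta$ be a $W$-invariant power of $\prod_\fb\alpha_\fb$ with exponent at least $N$. Define
\[
\cM=B\,e\delta\,\sH,\qquad\cN=\sH\,\delta e\,B.
\]

\begin{proposition}\label{prop:fg}
Each of $\cM$ and $\cN$ is finitely generated over $B$, and also over $\sH$.
\end{proposition}
\begin{proof}
We treat $\cM$. The proof for $\cN$ is the same with the sides exchanged.

\emph{Step 1: away from the walls.} A prime divisor of $\fa$ which is not a wall has its generic point in $\fa^\reg$. By Proposition \ref{prop:slice} at that point, the coefficients of elements of $B$ are regular along it. The same holds for $\sH$. So the coefficients of elements of $\cM$ have poles only on the walls.

\emph{Step 2: along a wall $\fb$.} Let $u\in(\fD_F\otimes\End E)\rtimes\Gamma$. Expanding its coefficients as Laurent series in $z$, we obtain
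\[
u=\sum_{j\geq j_0}u_j,\qquad u_j\in\fD_{\C(\fb)}\otimes\Lambda^1_j.
\]
For a graded subspace $\mathcal X\subseteq\Lambda^1$, let $\overline{\mathcal X}$ be the set of $u$ with all $u_j\in\fD_{\C(\fb)}\otimes\mathcal X$. Then $\overline{\mathcal X}\,\overline{\mathcal Y}\subseteq\overline{\mathcal X\mathcal Y}$. If $\mathcal X$ is bounded, so is $\overline{\mathcal X}$. To see this, expand in a basis of $\fD_{\C(\fb)}$ adapted to the order filtration. The principal symbol of $u$ is then a series in principal symbols of elements of $\mathcal X$, with coefficients in $\gr\fD_{\C(\fb)}$.

The map $A\to Q_\kappa$ factors through the localization of $\fD(\fb)\otimes A_\fb$ at the generic point of $\fb$. The inverted elements of $\C[\fb]\otimes R_\fb$ have inverses which are series with terms in $\C(\fb)\otimes R_\fb$. Therefore $B\subseteq\overline{B^1}$.

Next, $\overline{\sH^1}$ contains all functions which are regular along $\fb$. Hence each Dunkl operator $T_y$ lies in $\bigoplus_{g\in\Gamma\backslash W}\overline{\sH^1}g$. Since $gT_y=T_{gy}g$, this sum is stable under right multiplication by the generators of $\sH$. So it contains $\sH$. Using $e\delta=e_\Gamma z^N(z^{-N}\delta)e$, we conclude that
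\[
\cM\subseteq\bigoplus_{g\in\Gamma\backslash W}\overline{B^1e_\Gamma z^N\sH^1}\,g.
\]
By Lemma \ref{lem:bounded}, $\cM$ is bounded along $\fb$.

\emph{Step 3: symbols.} Filter $\cM$ by order. By the first two steps, for some $k$ we have
\[
\gr\cM\subseteq\Omega:=\delta^{-k}\bigl(\C[\fa\times\fa^*]\otimes\End E\bigr)\rtimes W.
\]
The space $\Omega$ is a finite right module over $\C[\fa\times\fa^*]\subseteq\gr\sH$. So $\cM$ is finitely generated over $\sH$.

On the left, $R\otimes R^\vee$ acts on $\Omega$ through symbols of elements of $B$, and it preserves $\gr\cM$. The ring $R^\vee$ acts by restriction to $\fa^*$, by Proposition \ref{prop:slice}(3). The ring $R$ acts by restriction to $\fa$ on the graded pieces of the finite filtration of $\Omega$ by powers of $R_{\fa,+}$. The maps $\fa\to V\git G$ and $\fa^*\to V^*\git G$ are finite. Thus $\Omega$ is a finite $R\otimes R^\vee$-module, and $\cM$ is finitely generated over $B$.
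\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Proposition \ref{prop:fg}, $\cM\cN$ is a finitely generated right $B$-submodule of $Q_\kappa=B_\fp$. Likewise, $\cN\cM$ is a finitely generated left $\sH$-submodule of $\Lambda$. Clearing denominators, we find $f\in R\setminus\fp$ and $0\ne f'\in\C[\fa]^W$ with
\[
f\cM\cN\subseteq B,\qquad\cN\cM f'\subseteq\sH.
\]
Let $K$ be the least non-zero ideal of $B$. Put
\[
\cM_1=Kf\cM f'\sH,\qquad\cN_1=\cN K.
\]
Then $\cM_1\cN_1$ is an ideal of $B$ contained in $K$. It contains $Kf\delta f'\delta K$, which is non-zero because $K$ contains a unit of $Q_\kappa$. So $\cM_1\cN_1=K$.

The product $K'=\cN_1\cM_1$ is an ideal of $\sH$. It is non-zero, since $\cM_1K'\cN_1=K$. Let $I$ be any non-zero ideal of the prime ring $\sH$. Then $K'IK'\neq0$, so $\cM_1I\cN_1$ is non-zero and must equal $K$. Hence $I\supseteq K'IK'=\cN_1K\cM_1=K'$. Thus $K'$ is the least non-zero ideal of $\sH$.

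Consider the ring
\[
\Sigma=\begin{pmatrix}B&\cM_1\\\cN_1&\sH\end{pmatrix}.
\]
A $\Sigma$-module is a pair $(X_1,X_2)$, and the two components exhibit $B\Mod$ and $\sH\Mod$ as Serre quotients of $\Sigma\Mod$. If $KX_1=0$, then $\cM_1X_2=K\cM_1X_2=0$, and so $K'X_2=0$. The converse follows in the same way from $\cN_1=K'\cN_1$. Therefore $B\Modf$ and $\sH\Modf$ are quotients of $\Sigma\Mod$ by the same subcategory. We obtain an equivalence between them, induced by $\cN_1\otimes_B-$ and $\cM_1\otimes_{\sH}-$. Since $\sH$ is a matrix algebra over $\bH_\kappa$, this proves Theorem \ref{thmB}. \qed

\subsection{Proof of Corollary \ref{corC}}\label{sec:supports}
The bijection follows from Theorems \ref{thmA} and \ref{thmB}. For the second assertion, let $f\in R_+$ and $f_0=f|_\fa$. The image of $f-f_0$ in $\Lambda$ is nilpotent and commutes with $f_0$, and $\ad f_0$ is locally nilpotent. So $u\mapsto f_0u-uf$ is locally nilpotent on $\cN_1$. If $f$ acts locally nilpotently on a $B$-module $X$, it follows that $f_0$ does so on $\cN_1\otimes_BX$. The same argument applies to $\cM_1$. The functions $f_0$ have only the origin as a common zero, which completes the proof. \qed

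\section{Splitting of the Recollement}\label{sec:split}
Here we prove Theorem \ref{thmD}. Let $\cO$ be the category of finitely generated $A$-modules on which $R_+$ acts locally nilpotently. Our hypothesis is that $\cO$ is semisimple.

As in \cite{Gi}, we regard a subquotient $X$ of the bimodule $A$ as a finite module over the commutative ring $R^\vee\otimes R$, using \eqref{eq:triangular}. The Artin--Rees lemma then applies to the filtration $XR_+^k$. Each quotient $X/XR_+^k$ lies in $\cO$.

\begin{lemma}\label{lem:product}
The algebra $A$ is the product of the $B_\kappa$, and each $B_\kappa$ is simple.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the intersection of the prime ideals. It kills $\cO$, so $\mathfrak n\subseteq AR_+^k$ for all $k$. By Artin--Rees, $\mathfrak n=\mathfrak nR_+$.

Suppose that $\mathfrak n\neq0$, and let $X$ be a simple quotient bimodule. Let $I$ be its right annihilator, a prime ideal, and put $B=A/I$. By Theorem \ref{thm:duflo}, $B$ has a faithful simple module $S\in\cO$. As $S$ is a quotient of $A/AR_+$ and $X=XR_+$, we have $X\otimes_BS=0$.

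Since $X$ is finitely generated on the left, the right module $B$ embeds in a finite sum of copies of $X$. So $X$ has a non-zero map to the Goldie quotient ring of $B$, and hence to $B$. The images of all right module maps $X\to B$ span a non-zero ideal. This ideal kills $S$, which is a contradiction. Thus $\mathfrak n=0$.

It remains to show that all primes are maximal. Suppose that $I\subsetneq I'$ are prime, and put $B=A/I$. The Fourier transform identifies $A$ with the corresponding algebra for $V^*$ (with a shifted twist), and exchanges $R$ and $R^\vee$. By Proposition \ref{prop:primes}(1) for $V^*$, some $f\in R^\vee$ maps into $I'$ and is a non-zero-divisor in $B$. Completion is exact, so $f$ acts injectively on $\varprojlim B/BR_+^k$.

By semisimplicity, the part of $B/BR_+^k$ killed by $I'$ maps isomorphically onto $A/(I'+AR_+^k)$. These modules form a surjective inverse system, and they are non-zero by Theorem \ref{thm:duflo}. Their limit is a non-zero submodule killed by $f$, which is a contradiction.
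\end{proof}

\begin{lemma}
Each algebra $\bH=\bH_\kappa$ is simple.
\end{lemma}
\begin{proof}
By \cite[\S2]{GGOR}, $\cO(\bH)$ is a highest weight category. Its simple, standard, costandard and indecomposable projective objects $S(\tau),\Delta(\tau),\nabla(\tau),P(\tau)$ are indexed by the simple $\C^\natural W$-modules. Let $\rk$ denote the generic rank over $\Sym(\fa)$. Both $\Delta(\tau)$ and $\nabla(\tau)$ have rank $\dim\tau$. BGG reciprocity therefore gives
\[
\sum_\tau\rk S(\tau)\,\rk P(\tau)=\sum_\tau\rk\Delta(\tau)\,\rk\nabla(\tau)=|W|.
\]

Non-faithful modules have rank zero, by Section \ref{sec:cherednik}. By Section \ref{sec:supports} and our hypothesis, objects of $\cO(\bH)$ become semisimple in $\bH\Modf$. If $S(\tau)$ is faithful, Lemma \ref{lem:head} then shows that $\rk P(\tau)=\rk S(\tau)$. Hence
\[
\sum_\tau(\rk S(\tau))^2=|W|=\sum_\tau(\dim\tau)^2.
\]
Since $\rk S(\tau)\le\dim\tau$, every $S(\tau)$ has positive rank, and so is faithful. By Theorem \ref{thm:duflo}, the only prime ideal of $\bH$ is zero.
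\end{proof}

Theorem \ref{thmD} follows from these two lemmas and Theorem \ref{thmB}. \qed

\section{Mirabolic $D$-modules}\label{sec:mirabolic}
We now prove Theorem \ref{thmE}. We first exhibit some cuspidal data and compute their algebras. A counting argument then shows that there are no others.

\subsection{The cuspidal data}
The diagonal matrices form a Cartan subspace. A flat is given by a division of the coordinates into blocks, of sizes $k_i$. We then have
\[
L=\prod_iGL_{k_i},\qquad V_\fa=\bigoplus_i(\fsl_{k_i}\oplus\C^{k_i}).
\]
We normalize the sign of the twist so that $\det(v,xv,\dots,x^{n-1}v)^t$ satisfies the twisted invariance equations. The statement of the theorem does not depend on this sign. Consider the following simple bi-orbital objects on a single block.
\begin{itemize}
\item If $\ell>1$, let $\cF_0=\C[v^{\pm1}]v^t$, on a block of size one.
\item If $\ell<\infty$, the regular nilpotent orbit of $\fsl_\ell$ carries a twisted $GL_\ell$-equivariant local system. The centre of $SL_\ell$ acts on it faithfully. Its minimal extension $\cE$ is therefore cuspidal, and so bi-orbital \cite{Lu,Mi}. On $\fsl_\ell\oplus\C^\ell$, let $\cF_+=\cE\boxtimes\C[\C^\ell]$ and $\cF_-=\cE\boxtimes\delta_0$.
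\end{itemize}
Let $\cF$ be the exterior product of $n_0$, $n_+$ and $n_-$ copies of these objects. Then $W_\kappa=S_{n_0}\times S_{n_+}\times S_{n_-}$. This group acts on $\cF$ by permuting the factors, so $\natural$ is trivial.

\subsection{The parameters}
A wall is obtained by merging two blocks. If they have different types, then $\Gamma$ is trivial and $c_\fb$ is a scalar, which does not affect the algebra. If they have the same type, then $m=2$. In that case we take $Y$ to be the radial part of the Laplacian on the Lie algebra $\fsl_{2k}$ of the merged block.

Suppose that both blocks carry $\cF_0$. By Remark \ref{rem:U}, we may assume that the factor $GL_2$ of $L_\fb$ acts trivially on $U$. Then $Y$ is the Calogero--Moser operator of \cite{EG,GG}:
\[
Y=\partial_z^2+2z^{-1}\partial_z-t(t+1)z^{-2}.
\]
The constant is determined by the fact that $\det(v,xv)^t$ is harmonic in $x$ and restricts on the slice to a multiple of $z^t(v_1v_2)^t$. The exponents are $t$ and $-t-1$. So \eqref{eq:parameter} is solved by $(c_0,c_1)=\pm(t,-t)$, with the sign depending on $\rho$. This gives the factor $\bH_t(S_{n_0},\C^{n_0})$.

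Suppose next that both blocks carry $\cF_+$, or both carry $\cF_-$. Parabolically induce $\C[\fd]\boxtimes\cE\boxtimes\cE$ to $\fsl_{2\ell}$. Let $\mathcal G\in\bM(V_\fb/L_\fb)$ be the exterior product of this module with $\C[\C^{2\ell}]$ (respectively $\delta_0$) and with the remaining factors of $\cF$.

Over the regular locus, parabolic induction is direct image along a Galois double cover \cite{Lu,Gu1}. Therefore
\[
\Hom_{L_\fb}(U,\mathcal G)[X^{-1}]=\C[z^{\pm1}]\otimes E=\cV/s\cV\,\oplus\,\cV/(s-1)\cV.
\]
The Fourier transform of the induced module has nilpotent support \cite{Mi}, so the Laplacian acts locally nilpotently on $\mathcal G$. Hence $Y$ has a non-zero kernel on each summand. This gives $a(0)=a(1)=1$, and \eqref{eq:parameter} is solved by $c_\fb=0$. Thus $\bH_\kappa$ is the algebra stated in Theorem \ref{thmE}.

\subsection{Completeness}
Let $\mathsf P(q)=\prod_{i\geq1}(1-q^i)^{-1}$, with the convention $\mathsf P(q^\infty)=1$. We count the simple objects supported on the nullcone in two ways.

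First, we count those belonging to the data above, using Corollary \ref{corC}. For $t\notin\Z$, the faithful simple modules in $\cO(\bH_t(S_k,\C^k))$ are those of positive rank. The KZ functor matches them with the simple modules of the Hecke algebra \cite{GGOR}, which are counted by $\ell$-regular partitions \cite{DJ}. Their generating function is $\mathsf P(q)/\mathsf P(q^\ell)$. For $\ell=1$ this expression equals $1$, in agreement with the condition $n_0=0$. Each of the other two tensor factors contributes $\mathsf P(q^\ell)$. The total is $\mathsf P(q)\mathsf P(q^\ell)$.

Second, we count all of them directly. A point $(x,v)$ of the nullcone is a nilpotent representation of the framed Jordan quiver. By Krull--Schmidt, it is the sum of one indecomposable containing the framing and of Jordan blocks, whose sizes form a partition $\nu$. The orbits are counted by $\mathsf P(q)^2$ \cite{AH}, so the framed indecomposables are counted by $\mathsf P(q)$.

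The stabilizer of $(x,v)$ is connected. Its reductive quotient is $\prod_iGL_{m_i(\nu)}$, where $m_i(\nu)$ is the multiplicity of $i$ in $\nu$, and the determinant restricts to $\prod_i\det^i$. So the orbit carries a simple twisted local system exactly when $ti\in\Z$ for every part $i$ of $\nu$, and then it carries only one. The total is again $\mathsf P(q)\mathsf P(q^\ell)$.

By Theorem \ref{thm:duflo}, every cuspidal datum contributes at least one simple object supported on the nullcone. Since the two counts agree, our list of data is complete. This proves Theorem \ref{thmE}. \qed

\end{document}
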